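# Filtered embedded contact homology of Besse three-manifolds over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the embedded contact homology (ECH) of every closed contact three-manifold all of whose Reeb orbits are closed. The answer is one closed formula, valid over any coefficient ring, and it includes the action filtration, the $U$ map and the action of $H_1$. We deduce the ECH spectrum of all these manifolds over every field. In particular, the ECH spectrum and ECH capacities depend on the characteristic of the field.

## 1. Introduction

### 1.1. Previous results

A contact form is *Besse* if all its Reeb orbits are closed. Prequantization bundles are the Besse manifolds without exceptional orbits. For a prequantization bundle of Euler number $e<0$ over a surface $\Sigma$ of genus $g$, identify the torsion classes $\Gamma\in H_1$ with $0,\dots,|e|-1$. The following is known.

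* Nelson and Weiler [NW], completing work of Farris [Fa], proved that $ECH(Y,\Gamma;\mathbb Z/2)\cong\bigoplus_{k\ge 0}\Lambda^{\Gamma+k|e|}H_*(\Sigma;\mathbb Z/2)$, and computed the grading.
* Chen [C2] computed the $U$ map on filtered ECH over $\mathbb Q$, assuming that $|e|\ge 2g-1$ and that $\Gamma=0$ or $\Gamma>2g-2$. He deduced the ECH spectrum over $\mathbb Q$ for $|e|\geq 2g-1$. He remarks that a closed formula for general $e$, $\Gamma$ and coefficients seems hard to get. Earlier results for $g\le1$ are in [FR, C1].
* Beiner [B] proved that the spectrum is infinite when $|e|\le 2g-2$.

With exceptional orbits, filtered computations exist in special cases, such as ellipsoids [H] and torus knot fibrations of $S^3$ [NW2]. The unfiltered Floer homology of Seifert manifolds was studied in [MOY, OS1, OS2, Ne], and we claim no novelty for the unfiltered groups. Those computations do not address the action filtration.

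### 1.2. New results

We remove all restrictions on $e$, $\Gamma$ and the coefficients, and we allow arbitrary exceptional orbits.

Let $(Y,\lambda)$ be a closed connected Besse three-manifold, with $\xi=\ker\lambda$. The Reeb flow has a minimal common period $T$ [W]. The orbit space is an oriented orbifold $\Sigma$ of genus $g$, with cone points $p_1,\dots,p_n$ of orders $a_i\ge2$. Put $V=\int_Y\lambda\wedge d\lambda$ and $\ell=V/T^2$.

We recall some standard facts [FS, MOY]. The group $\mathrm{Pic}$ of topological orbifold line bundles on $\Sigma$ is generated by a regular point $p$ and the $p_i$, with relations $a_ip_i=p$. Each element is uniquely $E=dp+\sum\beta_ip_i$ with $0\le\beta_i<a_i$. Set $\lfloor E\rfloor=d$ and $\deg E=d+\sum\beta_i/a_i$. The manifold $Y$ is the circle bundle of some $N\in \mathrm{Pic}$ of degree $-\ell$.

Sending a point to the simple orbit over it defines a map $\mathrm{Pic}\to H_1(Y)$, which is Poincaré dual to pullback. Its kernel is $\mathbb ZN$ and its image is the torsion subgroup. In particular $c_1(\xi)$ is torsion. Also $H_1(Y)/\mathrm{torsion}=H_1(\Sigma)$. Homology groups and symmetric products of $\Sigma$ always refer to the underlying surface.

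Fix a torsion class $\Gamma$. Its preimages of nonnegative degree are $E_k=E_0-kN$ for $k\ge0$, where $0\le\deg E_0<\ell$. Define
$$d_k=\lfloor E_k\rfloor,\qquad \mathcal A_k=T\deg E_k,\qquad \tau_k=\sum_{i=0}^{k-1}(d_i+1-g).$$

Let $R$ be a commutative ring, and put
$$\mathbb A=\Lambda^*H_1(\Sigma;R)\otimes R[U],\qquad \mathbb A^\infty=\mathbb A[U^{-1}],$$
with $H_1$ in degree $-1$ and $U$ in degree $-2$. The ring $\mathbb A$ acts on ECH. For a symplectic basis $y_i,y_i'$ of $H_1(\Sigma)$, write $\theta=\sum y_iy_i'$ and
$$e^{k\theta/U}=\prod_{i=1}^g\bigl(1+k\,y_iy_i'\,U^{-1}\bigr),\qquad u_k=U^{-\tau_k}e^{k\theta/U},\qquad \mathcal L_k=u_k\mathbb A\subset\mathbb A^\infty .$$
The $u_k$ are homogeneous central units of $\mathbb A^\infty$. Our model is the $\mathbb A$-module
$$\mathbb M=\Bigl\{(x_j)\in\bigoplus_{j\ge0}\mathbb A^\infty/\mathcal L_j\ :\ x_j\equiv x_{j+1}\bmod \mathcal L_j+\mathcal L_{j+1}\text{ for all }j\Bigr\}.$$
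It is filtered by $\mathbb M_m=\{x\in\mathbb M: x_j=0\text{ for }j>m\}$. We grade it by the degree in $\mathbb A^\infty$ plus $2g-2$.

The sign of $\theta$ depends on orientation conventions for the $\mathbb A$-action, and we fix it so that (6.1) holds as written. The substitution $y_i\mapsto -y_i$ shows that the filtered $R[U]$-module $\mathbb M$ does not depend on this sign.

**Theorem A.** *If $\Gamma$ is not torsion, then $ECH(Y,\lambda,\Gamma;R)=0$. If $\Gamma$ is torsion, there is an isomorphism of relatively graded $\mathbb A$-modules*
$$ECH(Y,\lambda,\Gamma;R)\cong\mathbb M$$
*with the following properties.*

1. *For $\mathcal A_m<L<\mathcal A_{m+1}$, the map $ECH^L\to ECH$ is injective, with image $\mathbb M_m$.*
2. *As graded $R$-modules, $\mathbb M_k/\mathbb M_{k-1}\cong H_{*-2\tau_k}(\mathrm{Sym}^{d_k}\Sigma;R)$, which is zero if $d_k<0$. In particular all the filtered groups are free.*
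3. *If $\Gamma=0$, the contact class $[\emptyset]$ generates $\mathbb M_0\cong R$, and the absolute gradings agree.*

Filtered ECH of the degenerate form $\lambda$ is defined in §3. For a prequantization bundle, $d_k=\Gamma+k|e|$ and $2\tau_k=-ek^2+(\chi(\Sigma)+2\Gamma+e)k$. So the main theorem of [NW] is part 2 for $n=0$ and $R=\mathbb Z/2$, with the normalization in part 3. Our proof does not use that theorem.

For a field $\mathbb F$, the ECH spectrum $c_k^{\mathbb F}(Y,\lambda)$ is the infimum of those $L$ for which $[\emptyset]\in U^kECH^L(Y,\lambda,0;\mathbb F)$. It is extended to degenerate forms by continuity. Put $\varepsilon(m)=0$ if $m=0$ in $\mathbb F$, and $\varepsilon(m)=1$ otherwise.

**Theorem B.** *Let $d_i=\lfloor -iN\rfloor$. If $d_i\le 2g-2$ for some $i\ge1$, then $c^{\mathbb F}_k(Y,\lambda)=\infty$ for all $k\ge1$. Otherwise*
$$c_k^{\mathbb F}(Y,\lambda)=\frac VT\,\min\Bigl\{m\ge0:\ k\le\sum_{i=1}^m(d_i+1-g)-g\,\varepsilon(m)\Bigr\}.$$

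For $n=0$ this recovers Beiner's result and, in characteristic zero, Chen's formula. In positive characteristic, including the customary field $\mathbb Z/2$, the answer differs from Chen's as soon as $g\geq1$.

**Corollary C.** *If $g\ge1$ and $d_1\ge 2g-1$, then fields of different characteristics give different ECH spectra of $(Y,\lambda)$. The ECH capacities of Liouville domains depend on the coefficient field.*

### 1.3. Method

We cut a ruled surface along $Y$, pair classes coming from the cap with functionals coming from the filling, and evaluate by wall crossing. This idea is due to Muñoz and Wang [MW], and Chen [C2] applied it to prequantization bundles. We add three ingredients.

* The module $\mathbb M$ encodes all the pairings without choosing a basis (§2). It generalizes Némethi's graded roots [Ne]. Related exponentials appear in work of Jabuka and Mark [JM].
* With exceptional orbits the differential of a perturbed form need not vanish. We bound its homology by comparing two opposite perturbations, without counting curves (§4).
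* A direct energy inequality places the cap classes in filtered ECH (§5). It is a weighted form of Taubes's Weitzenböck argument.

## 2. The model

Consider the products $f=f_1\cdots f_g$ with $f_i\in\{U+y_iy_i',\ y_i,\ y_i',\ 1\}$. Give these four factors the weights $0,1,1,2$, and let $l(f)$ be the total weight. Then $\deg f=l(f)-2g$, and there are $\binom{2g}{l}$ products of weight $l$.

**Lemma 2.1.** *The elements $u_kf$ form an $R[U]$-basis of $\mathcal L_k$. The elements $U^{\,l(f)-1-d_k}u_kf$ form an $R[U]$-basis of $\mathcal L_{k+1}$.*

*Proof.* First let $g=1$. The elements $U+yy',y,y',1$ form a basis of $\mathbb A$. The module $e^{\theta/U}\mathbb A$ has basis $1+yy'/U,\ y,\ y',\ yy'$. Hence it also has basis $U^{-1}(U+yy'),\ y,\ y',\ U$.

Taking tensor products, for any $g$ the $f$ form a basis of $\mathbb A$ and the $U^{l(f)-g}f$ form a basis of $e^{\theta/U}\mathbb A$. Now use $u_{k+1}=u_kU^{g-1-d_k}e^{\theta/U}$. ∎

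It follows that $\mathbb A^\infty/\mathcal L_k$ and $\mathbb A^\infty/(\mathcal L_k+\mathcal L_{k+1})$ are free $R$-modules. It also follows that $\mathcal L_k\subset\mathcal L_{k+1}$ when $d_k\ge2g-1$.

Define
$$v_k=(u_{k+1},\dots,u_{k+1},0,0,\dots)\in\mathbb M_k,$$
with $u_{k+1}$ in positions $0,\dots,k$. Put $\mathsf n(d)=\sum_{l=0}^d\binom{2g}l(d-l+1)$, which is $0$ for $d<0$.

**Lemma 2.2.** *The $\mathbb A$-module $\mathbb M_m$ is generated by $v_0,\dots,v_m$. It is free over $R$ of rank $\sum_{k\le m}\mathsf n(d_k)$, and part 2 of Theorem A holds. Moreover $\mathbb M_m(R)=\mathbb M_m(\mathbb Z)\otimes R$.*

*Proof.* The map $x\mapsto x_k$ sends $\mathbb M_k$ to $(\mathcal L_k+\mathcal L_{k+1})/\mathcal L_k$. Its kernel is $\mathbb M_{k-1}$, and it sends $v_k$ to a generator over $\mathbb A$.

By Lemma 2.1 the target has the $R$-basis $U^{-1-i}u_kf$, where $i\ge0$ and $l(f)+i\le d_k$. This element has grading $2\tau_k+l(f)+2i$. By Macdonald [Ma], $H_*(\mathrm{Sym}^d\Sigma;\mathbb Z)$ is free with Poincaré polynomial $\sum_{l+i\le d}\binom{2g}lt^{l+2i}$. This proves all but the last claim. The last claim holds on each quotient $\mathbb M_k/\mathbb M_{k-1}$, so it follows by induction. ∎

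Let $\operatorname{res}:\mathbb A^\infty\to R$ be the coefficient of $U^{-1}y_1y_1'\cdots y_gy_g'$. The pairing $(z,x)\mapsto\operatorname{res}(zx)$ identifies $\mathbb A^\infty/\mathbb A$ with the graded dual of $\mathbb A$.

## 3. Background on filtered ECH

See [H] for the definition of ECH and of the ECH index $I$. Let $\lambda'$ be a nondegenerate contact form for $\xi$, and let $\Gamma$ be torsion.

Choose a metric with $|\lambda'|=1$ and $d\lambda'=2*\lambda'$. Let $\mathcal E$ be a Hermitian line bundle with $c_1(\mathcal E)=PD(\Gamma)$, and fix a flat connection $A_0$ on it. For a connection $A=A_0+a$ and a spinor $\psi$ in $\mathcal E\oplus(\xi\otimes\mathcal E)$, put
$$cs(A)=-\int_Ya\wedge da,\qquad \mathsf E(A)=i\int_Y\lambda'\wedge F_A,$$
$$\mathfrak a(A,\psi)=\tfrac12\bigl(cs(A)-r\mathsf E(A)\bigr)+i\int_Y\mu\wedge F_A+r\int_Y\langle\psi,D_A\psi\rangle .$$
Here $r$ is large. The $1$-form $\mu$ is generic and stays bounded independently of $r$; it absorbs the curvature of $\xi$, which is exact. These functionals are gauge invariant.

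After a small abstract perturbation, the downward gradient flow of $\mathfrak a$ defines the complex $\widehat{CM}^*$ of [KM]. Its differential goes from the limit at $s=+\infty$ to the limit at $s=-\infty$. We use three known facts.

**(F1) Taubes's isomorphism** ([T2]; [HT, Lemmas 2.3 and 3.7, Remark 1.4]). Suppose $L$ is not the action of an orbit set. For large $r$, the irreducible critical points with $\mathsf E<2\pi L$ span a subcomplex $\widehat{CM}^*_L$, whose cohomology is $ECH^L_{-*}(Y,\lambda',\Gamma)$. The inclusions induce an isomorphism $ECH_*\cong\widehat{HM}^{-*}$ of relatively graded $\mathbb A$-modules. This holds over $\mathbb Z$. We use it to identify the groups $ECH$ for different $\lambda'$, and to fix their gradings consistently. The $\mathbb A$-action is also defined on $ECH^L$.

**(F2) Continuation** ([HT, Theorem 1.9 and §5]). Let $\lambda_1<c\lambda_0$ be nondegenerate forms for $\xi$, where $c>0$ is a constant. For every $\Gamma$ there are grading-preserving maps $ECH^L(\lambda_0,\Gamma)\to ECH^{cL}(\lambda_1,\Gamma)$. They commute with increasing $L$ and with the maps to $\widehat{HM}$, and they are compatible with composition. When $\lambda_0=\lambda_1$ they are induced by inclusion.

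The paper [HT] states (F2) mod 2. Over $\mathbb Z$ a general cobordism requires a choice of homology orientation [HT, Remark 1.13], but the cobordisms here are products and have a canonical one. The maps in (F2) are restrictions of the integral chain maps of [KM], and their identities come from the integral chain homotopies of [KM]. What [HT] proves is that the instantons counted by these never lead out of the filtered subcomplex. This is the emptiness of certain moduli spaces, so (F2) holds with any coefficients.

**(F3) Taubes's estimates** ([T1, §2 and Proposition 5.1]; see also [CHR, §3]). Irreducible critical points satisfy
$$\|F_A\|_{L^1}\le c(1+|\mathsf E|),\qquad |cs|\le c\,r^{2/3}(1+|\mathsf E|^{4/3}).$$
Nondegenerate ones of a fixed degree also satisfy $|cs|\le c\,r^{31/16}$. The constants are independent of $r$.

Now return to the Besse form $\lambda$. Every orbit set in the class $\Gamma$ has action $\mathcal A_k$ for some $k$. Let $\mathcal A_m<L<\mathcal A_{m+1}$. By Arzelà–Ascoli, there is a neighbourhood of $L$ that contains no action of an orbit set in the class $\Gamma$, for every form $f\lambda$ with $f$ sufficiently $C^2$-close to $1$. By (F2), the groups $ECH^L(f\lambda,\Gamma)$ of such nondegenerate forms are canonically isomorphic. This defines
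$$\mathcal G_m=ECH^L(Y,\lambda,\Gamma),$$
which depends on $L$ only through $m$. We always take $L$ generic.

By (F2) again, every class in $ECH(Y,\lambda,\Gamma)$ comes from some $\mathcal G_m$. If $\Gamma$ is not torsion, then $\lambda$ has no orbit set in the class $\Gamma$, and the same argument gives $ECH(Y,\lambda,\Gamma)=0$.

## 4. An upper bound

**Proposition 4.1.** *Over every field, $\dim\mathcal G_m\le\sum_{k\le m}\mathsf n(d_k)$.*

*Proof.* **Step 1: two perturbations.** Choose a Morse function $H$ on the underlying surface with $2g+2$ critical points, none of them a cone point. After an isotopy, $H=H(p_i)+\operatorname{Re}z_i^{a_i}$ in an orbifold chart $z_i$ centred at $p_i$. After a small modification, the values of $H$ at the critical points and cone points, together with $1$, are linearly independent over $\mathbb Q$. With cutoff functions $\chi_i$ equal to $1$ near $p_i$, set
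$$H_\delta=H+\delta\sum_i\chi_i|z_i|^2,\qquad \lambda_\delta=(1+\epsilon H_\delta)\lambda .$$

The Reeb field of $\lambda_\delta$ projects to $\epsilon X_{H_\delta}/(1+\epsilon H_\delta)^2$, where $X_{H_\delta}$ is the Hamiltonian vector field. This has $C^1$-norm $O(\epsilon)$, uniformly for small $\delta$. A closed orbit of bounded period therefore lies in one chart, and an iterate of bounded order lifts to a closed orbit in that chart. By Yorke's lower bound on periods [Yo], it is constant when $\epsilon$ is small.

Fix a small rational $\epsilon$. Then, for all small $\delta$, the Reeb orbits of $\lambda_\delta$ of action less than $L+1$ are covers of fibres over critical points of $H_\delta$. For small $\delta\ne0$ they are nondegenerate, and the simple ones are as follows.

* Over the critical points of $H$ there are two elliptic and $2g$ positive hyperbolic orbits.
* If $a_i=2$, the exceptional fibre $\gamma_i$ is negative hyperbolic.
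* If $a_i\ge3$, then $\gamma_i$ is elliptic. The function $\operatorname{Re}z^{a_i}+\delta|z|^2$ has exactly one further critical point modulo $\mathbb Z/a_i$. It is a saddle which tends to $p_i$ as $\delta\to0$. Over it lies a positive hyperbolic regular fibre $h_i$.

Let $b_i/a_i$ be the rotation number of $\gamma_i$ for $\lambda$, so that $\gcd(a_i,b_i)=1$. For one sign of $\delta$, the rotation numbers of the elliptic $\gamma_i$ are slightly above $b_i/a_i$. For the opposite sign they are slightly below. Call the two forms $\lambda^+$ and $\lambda^-$. Perturb them to be nondegenerate without changing the orbits of action less than $L+1$. Both compute $\mathcal G_m$.

**Step 2: clusters.** A *pattern* assigns a nonnegative multiplicity to each critical point of $H$, at most $1$ at saddles, and a multiplicity $q_i\geq0$ to each $\gamma_i$, at most $1$ if $a_i=2$. We consider only patterns in the class $\Gamma$ with action less than $L$. By rational independence, distinct patterns have distinct actions at $\delta=0$.

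For a pattern $\alpha$, let $\Omega=\{i:q_i\ge a_i\}$. The *cluster* of $\alpha$ consists of the $2^{|\Omega|}$ ECH generators obtained by replacing $\gamma_i^{q_i}$ with $h_i\gamma_i^{q_i-a_i}$, for $i$ in a subset of $\Omega$. The clusters partition the generators. The actions in a cluster tend to the action of $\alpha$ as $\delta\to0$.

Choose action thresholds separating the patterns, and then take $|\delta|$ small. Each cluster spans a subquotient $Q^\pm_\alpha$ of the chain complex of $\lambda^\pm$. By (F2), the filtered homologies of $\lambda^+$ and $\lambda^-$ at the thresholds are isomorphic, compatibly with inclusions and gradings. The long exact sequences give
$$H_*(Q_\alpha^+)\cong H_*(Q^-_\alpha)\tag{4.1}$$
as graded vector spaces. We will show that this homology vanishes when $\Omega\neq\emptyset$.

**Step 3: gradings within a cluster.** Drop the index $i$. Write a neighbourhood of $\gamma$ as $S^1\times D^2$, with $h$ an $(a,b)$ torus braid, and trivialize $\xi$ using $TD^2$. Then $CZ(h)=2b$, the writhe of $h$ is $b(a-1)$, and its linking number with $\gamma$ is $b$.

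So the relative class from $h\gamma^q$ to $\gamma^{q+a}$ in this neighbourhood has relative Chern number $0$ and relative self-intersection $b(a-1)+2qb$. Also, for $\lambda^\pm$,
$$\sum_{l=q+1}^{q+a}CZ(\gamma^l)=\sum_{l=q+1}^{q+a}\Bigl(2\bigl\lfloor l(\tfrac ba\pm0)\bigr\rfloor+1\Bigr)=2qb+b(a+1)\pm1,$$
because $lb$ runs through all residues mod $a$. Therefore
$$I(h\gamma^q,\gamma^{q+a})=b(a-1)+2qb+2b-\bigl(2qb+b(a+1)\pm1\bigr)=\mp1. \tag{4.2}$$
Adding the same orbits outside the neighbourhood to both generators does not change this.

**Step 4: comparison.** Suppose $\Omega\ne\emptyset$, and let $w=\sum_i\lfloor q_i/a_i\rfloor\ge|\Omega|$. Form a pattern $\alpha_0$ by reducing each $q_i$ mod $a_i$ and adding $w$ to the multiplicity of the minimum of $H$. It defines the same element of $\mathrm{Pic}$ as $\alpha$, so it is one of our patterns. Its cluster has one element. By (4.1), $\alpha_0$ has the same grading for $\lambda^+$ and $\lambda^-$.

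The index $I(\alpha,\alpha_0)$ differs for the two forms only in the terms $CZ(\gamma_i^l)$ with $a_i\mid l$. There are $w$ such terms, and each is larger by $2$ for $\lambda^+$. So if $\alpha$ has grading $\iota$ for $\lambda^-$, it has grading $\iota+2w$ for $\lambda^+$.

By (4.2), the complexes $Q_\alpha^-$ and $Q_\alpha^+$ are supported in the respective intervals
$$[\iota,\ \iota+|\Omega|]\qquad\text{and}\qquad[\iota+2w-|\Omega|,\ \iota+2w].$$
These share at most one point. By (4.1), the homology is concentrated in at most one degree. Its Euler characteristic is $\pm(1-1)^{|\Omega|}=0$, so it vanishes.

Thus $\dim\mathcal G_m$ is at most the number of patterns with $\Omega=\emptyset$. Such a pattern represents $E_k$ for some $k\le m$. Its $q_i$ are then determined, and its other multiplicities sum to $d_k$. There are $\mathsf n(d_k)$ choices. ∎

## 5. An energy inequality for symplectic caps

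Let $(C,\omega)$ be a compact symplectic four-manifold whose boundary has a collar $[0,s_0)\times Y$ on which $\omega=d(e^{2s}\lambda')$. Attach $(-\infty,0]\times Y$, with the same form, to obtain $\bar C$.

Choose a compatible almost complex structure $J$ that is cylindrical for $s<s_0$. Choose a function $\sigma$ that equals $e^{2s}$ for $s<s_0$ and is at least $1$ on $C$. Put $\hat\omega=\omega/2\sigma$, and use the metric $\hat\omega(\cdot,J\cdot)$. On the end this is a product metric, and $\hat\omega=ds\wedge\lambda'+*\lambda'$.

Let $\mathcal E$ be a line bundle on $\bar C$ extending the one in §3. Extend $A_0$ so that it is constant in $s$ on the end, and set
$$\rho=\frac{i}{2\pi}\int_CF_{A_0}\wedge\omega .$$

Positive spinors are pairs $\psi=(\alpha,\beta)$ in $\mathcal E\oplus K^{-1}\mathcal E$. As usual, the connection on $K^{-1}$ is the one for which $(1,0)$ solves the Dirac equation when $\mathcal E$ and $A$ are trivial. We consider Taubes's equations
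$$D_A\psi=0,\qquad F_A^+=\tfrac r2\bigl(q(\psi)-i\hat\omega\bigr)+i\nu^+ .\tag{5.1}$$
Here $\nu$ is a uniformly bounded $2$-form equal to $d\mu$ on the end, and $q$ is the usual quadratic map. The function $\Theta=|q(\psi)-i\hat\omega|$ satisfies
$$\tfrac12\Theta^2=(1-|\alpha|^2)^2+2|\alpha|^2|\beta|^2+2|\beta|^2+|\beta|^4 .\tag{5.2}$$
On the end, (5.1) is the downward gradient flow of $\mathfrak a$. We write $\mathfrak a(s)$, $cs(s)$ and $\mathsf E(s)$ for the values on $\{s\}\times Y$.

**Lemma 5.1.** *Let $L'>\rho$. If $r$ is large, every solution of (5.1) on $([-1,0]\times Y)\cup C$ satisfies $\mathfrak a(-1)>-\pi rL'$.*

*Proof.* Let $\chi=\phi^4$, where $\phi(s)$ increases smoothly from $0$ to $1$ on a short interval ending at $s=0$, and $\phi=1$ on $C$. Put
$$w=\chi\sigma,\qquad \kappa=b\,\chi'e^{2s},\qquad\bar\kappa(s)=\int_{-\infty}^s\kappa .$$
Here $b\ge1$ is chosen so that $\int\kappa\,ds=1$, and $\bar\kappa=1$ on $C$. Take the interval so short that $b\rho<L'$.

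Below, $c$ denotes constants independent of $r$ and of the solution. We have
$$\bar\kappa\le bw,\qquad |dw|+|\Delta w|+|\kappa'|\le c\,w^{1/2},\qquad\kappa^2\le c\,\bar\kappa .$$
The last inequality holds because $\bar\kappa$ is nonnegative with bounded second derivative. Write $F=F_A$, and put
$$\mathsf x^2=\int w|F^+|^2,\qquad \mathsf y^2=\int\bar\kappa|F^-|^2 .$$
By (5.1) and Cauchy–Schwarz,
$$r\int w^{1/2}\Theta\le c(1+\mathsf x).\tag{5.3}$$
By (5.2), each of $\bigl|1-|\alpha|^2\bigr|$, $|\alpha||\beta|$ and $|\beta|^2$ is at most $\Theta$.

**Step 1.** We claim that
$$\int w\langle F^+,q(\psi)\rangle\le c\int w^{1/2}\Theta .\tag{5.4}$$
Let $\nabla$ be the direct sum connection on $\mathcal E\oplus K^{-1}\mathcal E$. The Weitzenböck formula reads
$$D_A^*D_A=\nabla^*\nabla+\mathrm{cl}(F^+)+B_1\nabla+B_0,$$
where the tensors $B_0,B_1$ do not depend on $A$. The choice of connection on $K^{-1}$ gives $B_0(\alpha,0)=0$. For the same reason, the equation $D_A\psi=0$ expresses $\bar\partial_A\alpha$ linearly in $\nabla\beta$ and $\beta$, with fixed coefficients.

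Pair the formula with $w\psi$ and integrate. For a universal constant $c_0>0$,
$$c_0\int w\langle F^+,q(\psi)\rangle+\int w|\nabla\psi|^2=-\tfrac12\int(\Delta w)(|\psi|^2-1)-\int w\operatorname{Re}\langle B_1\nabla\psi+B_0\psi,\psi\rangle .$$
We show that every term on the right is bounded by
$$c\int\bigl(w^{1/2}\Theta+w|\beta||\nabla\psi|\bigr).\tag{5.5}$$
This is immediate for the first term, for the $B_0$ term, and for the part of the $B_1$ term paired with $\beta$. What remains has the form
$$\int w\operatorname{Re}\langle\nabla_v\alpha+B_2\nabla\beta,\alpha\rangle$$
for a fixed complex vector field $v$ and a fixed tensor $B_2$.

Write $v=v'+v''$, with $v'$ real and $v''$ of type $(0,1)$. The contribution of $v'$ is $\frac12\int w\,v'(|\alpha|^2-1)$, which is bounded by (5.5) after integrating by parts. The Dirac equation converts $\nabla_{v''}\alpha$ into terms in $\beta$ and $\nabla\beta$. Finally, integration by parts bounds any term $\int w\operatorname{Re}\langle B\nabla\beta,\alpha\rangle$ by
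$$c\int\bigl(w^{1/2}|\alpha||\beta|+w|\beta||\nabla\alpha|\bigr).$$
This proves the bound (5.5). Since $c|\beta||\nabla\psi|\le|\nabla\psi|^2+c^2\Theta$, the claim follows.

**Step 2.** Pair the curvature equation with $wF^+$. Using $w\hat\omega=\chi\omega/2$, (5.3) and (5.4), we get
$$\mathsf x^2\le\frac r4\int\chi\, iF\wedge\omega+c(1+\mathsf x).\tag{5.6}$$

**Step 3.** Let $C_s=([s,0]\times Y)\cup C$, whose oriented boundary is $-Y$. Stokes's theorem gives
$$\int_{C_s}iF\wedge\omega=2\pi\rho-e^{2s}\mathsf E(s),\qquad \int_{C_s}\bigl(|F^+|^2-|F^-|^2\bigr)=\mathrm{const}-cs(s),$$
where the constant depends only on $A_0$. Integrate the first identity against $b\chi'\,ds$ and the second against $\kappa\,ds$. With (5.6) and $\bar\kappa\le bw$, this yields
$$-r\int\kappa\,\mathsf E\,ds\ge-2\pi b\rho\, r+4b\mathsf x^2-c(1+\mathsf x),\qquad \int\kappa\,cs\,ds\ge-b\mathsf x^2+\mathsf y^2-c .$$

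The $\kappa$-average of the $\mu$ term in $\mathfrak a$ has absolute value at most $c\int\kappa|F|\le c(\mathsf x+\mathsf y)$.

On the end, $\partial_s\psi=-D_{A(s)}\psi$ in temporal gauge. So the $\kappa$-average of the Dirac term equals $\frac r2\int\kappa'(|\psi|^2-1)$. By (5.3), its absolute value is at most $c(1+\mathsf x)$.

Adding these estimates,
$$\int\kappa\,\mathfrak a\,ds\ \ge\ -\pi b\rho\,r+\tfrac32\mathsf x^2+\tfrac12\mathsf y^2-c(1+\mathsf x+\mathsf y)\ \ge\ -\pi b\rho\,r-c .$$
Since $\mathfrak a(s)$ is nonincreasing and $b\rho<L'$, the lemma follows. ∎

**Proposition 5.2.** *Let $L>\max(\rho,0)$. Take $r$ large, and then take the abstract perturbations small and generic. Then every critical point occurring in a possibly broken solution on $\bar C$ is irreducible. Counting isolated solutions on $\bar C$ defines a homogeneous cocycle in $\widehat{CM}^*_L$, and hence a class in $ECH^L(Y,\lambda',\Gamma;\mathbb Z)$.*

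*Proof.* Choose $L'$ with $\max(\rho,0)<L'<L$. Let $\mathcal B$ be the set of critical points with perturbed action greater than $-\pi rL'$.

A reducible critical point of $\mathfrak a$ has $F_A=-\frac{ir}2d\lambda'+i\,d\mu$. Hence its action is $-\frac{r^2}8\int\lambda'\wedge d\lambda'+O(r)$. So $\mathcal B$ consists of irreducibles. As in [HT, §2.1], we choose the perturbation so that they are nondegenerate critical points of $\mathfrak a$ itself.

We claim that every solution on $\bar C$ has its limit in $\mathcal B$. Otherwise there would be perturbations tending to zero, and solutions whose perturbed action is at most $-\pi rL'$ on the whole end. This bounds their topological energy on $C_{-2}$. By compactness [KM, §24.5], a subsequence converges on $C_{-1}$ to a solution of (5.1) with $\mathfrak a(-1)\le-\pi rL'$. That contradicts Lemma 5.1.

A trajectory on $\mathbb R\times Y$ whose limit at $+\infty$ is in $\mathcal B$ also has its limit at $-\infty$ in $\mathcal B$. So all breaking takes place in $\mathcal B$. The usual count of the ends of one-dimensional moduli spaces then shows that we obtain a cocycle. The spin-c structure on $Y$ is torsion, so the index formula places this cocycle in one degree, independent of $r$.

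It remains to show that the elements of $\mathcal B$ in this degree have $\mathsf E<2\pi L$. Suppose $\mathsf E\ge2\pi L$. If $\mathsf E\le r^{31/32}$, then (F3) gives $|cs|\le c\,r^{95/96}\mathsf E$. If $\mathsf E\ge r^{31/32}$, it gives $|cs|\le c\,r^{31/32}\mathsf E$. The $\mu$ term is $O(\mathsf E)$, and the Dirac term vanishes. Thus
$$\mathfrak a=-\tfrac12r\mathsf E\,(1+o(1))<-\pi rL'$$
for large $r$, a contradiction. ∎

## 6. Classes from a ruled surface

In this section $R=\mathbb Z$. Fix $m$ and $L$ with $\mathcal A_m<L<\mathcal A_{m+1}$.

### 6.1. The surface

Choose a complex structure on $\Sigma$. The connection $2\pi i\lambda/T$ makes $N$ holomorphic. Compactify its total space to
$$\varpi:P=Y\times_{S^1}\mathbb{CP}^1\to\Sigma,$$
with zero section $\Sigma_0$ and section at infinity $\Sigma_\infty$. The singularities of $P$ are isolated cyclic quotient singularities on these two sections.

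For small $\eta>0$, let $t=1+\eta\frac{|v|^2-1}{|v|^2+1}$, where $v\in N$. Then $d(t\lambda)$ extends to an orbifold Kähler form $\omega_P$ on $P$, and $\Sigma_\infty$ has area $(1+\eta)T\ell$.

Let $\pi:M\to P$ be the minimal resolution. By the standard construction, $M$ has Kähler forms $\omega$ that agree with $\pi^*\omega_P$ outside small neighbourhoods of the exceptional curves, and whose classes are arbitrarily close to $\pi^*[\omega_P]$. The surface $M$ maps to the curve $\Sigma$ with general fibre $\mathsf f\cong\mathbb{CP}^1$. So it is a ruled surface, possibly blown up. In particular $b^+(M)=1$ and $H_1(M)=H_1(\Sigma)$.

Let $\lambda'=f\lambda$ be nondegenerate and close to $\lambda$. The hypersurface $\{t=f\}$ cuts $M$ into a filling $X=\{t\le f\}$ and a cap $C=\{t\ge f\}$ of $(Y,\lambda')$. The collar coordinate of §5 is given by $t=e^{2s}f$.

### 6.2. The line bundles

Give $E_0$ a holomorphic structure. For $j,k\ge0$, let $\mathcal F_{jk}$ be the sheaf of sections of the orbifold line bundle $\varpi^*E_0\otimes\mathcal O(k\Sigma_\infty-j\Sigma_0)$. It is reflexive of rank one. Put
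$$\mathcal E_{jk}=\pi^*\mathcal F_{jk}/\mathrm{torsion}.$$
Quotient singularities are rational. By [AV, Lemma 1.1] and [Es, §2], it follows that $\mathcal E_{jk}$ is a line bundle, that $\pi_*\mathcal E_{jk}=\mathcal F_{jk}$, and that $R^1\pi_*\mathcal E_{jk}=0$.

**Lemma 6.1.**

1. *The restriction $\mathcal E_{jk}|_X$ depends only on $j$, and $\mathcal E_{jk}|_C$ depends only on $k$. These restrictions determine $\mathcal E_{jk}$ topologically. Also $c_1(\mathcal E_{jk}|_Y)=PD(\Gamma)$.*
2. *We have $\mathcal E_{jk}\cdot\mathsf f=k-j$. If $j\le k$, then $\chi(\mathcal E_{jk})=\tau_{k+1}-\tau_j$.*
3. *We can choose $\eta$ and $\omega$ so that the number $\rho_k$ attached to $\mathcal E_{jk}|_C$ in §5 is less than $L$ for all $k\le m$.*

*Proof.* (1) The construction is local on $P$, which gives the first and last statements. The middle statement follows from Mayer–Vietoris, since $H^1(X)\to H^1(Y)$ is onto.

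(2) The fibre degree is clear. For $j\le k$, expand sections in powers of the fibre coordinate in an orbifold chart, and take invariants. This gives $\varpi_*\mathcal F_{jk}=\bigoplus_{i=j}^k\mathcal O(E_i)$ and $R^1\varpi_*\mathcal F_{jk}=0$. On the underlying curve, $\mathcal O(E_i)$ is a line bundle of degree $d_i$. Now apply Riemann–Roch.

(3) The tautological section of $\varpi^*N$ has divisor $\Sigma_0-\Sigma_\infty$. So, rationally, $c_1(\mathcal E_{jk})$ is dual to
$$\frac{\deg E_k}{\ell}\,\pi^*\Sigma_\infty-\frac{\deg E_j}\ell\,\pi^*\Sigma_0+(\text{exceptional curves}).$$
The number $\rho_k$ is the area of the part lying in $C$. It tends to $(1+\eta)\mathcal A_k$ as $[\omega]\to\pi^*[\omega_P]$. ∎

### 6.3. The Seiberg–Witten invariants of $M$

Twist the canonical spin-c structure by a line bundle $\mathcal E$. Let $SW^+_{\mathcal E}:\mathbb A\to\mathbb Z$ be its invariant in Taubes's chamber, that is, for the equations (5.1) with $r\to+\infty$. Let $SW^-_{\mathcal E}$ be the invariant in the other chamber.

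The wall-crossing formula [LL, OT] states that, for a suitable homology orientation independent of $\mathcal E$,
$$SW^+_{\mathcal E}(z)-SW^-_{\mathcal E}(z)=\operatorname{res}\bigl(z\,U^{-\chi(\mathcal E)}e^{(\mathcal E\cdot\mathsf f+1)\theta/U}\bigr).\tag{6.1}$$
To compare with [OT], note that the moduli space has dimension $2(\chi(\mathcal E)-1+g)$. The alternating form $(a,b)\mapsto\frac12\langle(2c_1(\mathcal E)-K)\cup a\cup b,[M]\rangle$ on $H^1(M)$ equals $(\mathcal E\cdot\mathsf f+1)\theta$.

On a Kähler surface, $SW^+_{\mathcal E}\neq0$ implies that $c_1(\mathcal E)$ is represented by an effective divisor, possibly zero. Likewise $SW^-_{\mathcal E}\ne0$ implies this for $K-c_1(\mathcal E)$ [OT]. Effective divisors meet $\mathsf f$ nonnegatively, and $K\cdot\mathsf f=-2$. So for $\mathcal E_{jk}$, the invariant $SW^+$ vanishes when $j>k$, and $SW^-$ vanishes when $j\le k$. With Lemma 6.1(2), we get
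$$SW^+_{\mathcal E_{jk}}(z)=\begin{cases}\operatorname{res}(z\,u_j^{-1}u_{k+1}),&j\le k,\\0,&j>k.\end{cases}\tag{6.2}$$

### 6.4. Gluing

Let $\varphi_j:ECH(Y,\lambda,\Gamma)=\widehat{HM}^{-*}\to\mathbb Z$ be evaluation on the relative invariant of $(X,\mathcal E_{jk}|_X)$ from [KM]. We use the same homology orientation for all $j$. On a cocycle made of irreducibles, $\varphi_j$ counts isolated solutions on $X$ with a cylindrical end. It is supported in one degree. It is a topological invariant, so it does not depend on $m$, $\omega$ or $\lambda'$.

By the duality at the end of §2, there is a unique map
$$\Phi=(\Phi_j):ECH(Y,\lambda,\Gamma)\to\prod_{j\ge0}\mathbb A^\infty/\mathcal L_j$$
such that
$$\operatorname{res}\bigl(z\,u_j^{-1}\Phi_j(x)\bigr)=\varphi_j(zx)\quad\text{for all }z\in\mathbb A .$$
It is $\mathbb A$-linear.

For $k\le m$, Proposition 5.2 and Lemma 6.1(3) give a class $\Psi_k\in\mathcal G_m$, defined by $(C,\mathcal E_{jk}|_C)$. We use the same name for its image in $ECH$.

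**Proposition 6.2.** *For a suitable homology orientation of $C$, we have $\Phi(\Psi_k)=v_k$. The difference between the gradings of $\Psi_k$ and $v_k$ is independent of $k$ and $m$.*

*Proof.* Insert a neck $[-S,0]\times Y$ between $X$ and $C$ to obtain $M_S$. It carries the symplectic form $\omega_S$ equal to $e^{-2S}\omega$ on $X$, to $d(e^{2s}\lambda')$ on the neck, and to $\omega$ on $C$. This is a deformation of $\omega$. Extend the data in (5.1) over $X$, independently of $S$, with $\hat\omega$ a positive function times $\omega$. Then $\omega_S$ is self-dual and closed.

We first identify the chamber. Suppose there is a reducible solution on $M_S$ for $\mathcal E_{jk}$. Wedging the curvature equation with $\omega_S$ gives
$$2\pi\,c_1(\mathcal E_{jk})\cdot[\omega_S]=\frac r2\int\hat\omega\wedge\omega_S+O(1).$$
The error comes from $\nu$ and the abstract perturbations. It is uniform in $r$ and $S$, because these terms are bounded in $L^2$ on each slice and $|\omega_S|$ decays like $e^{2s}$ along the neck.

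The left side tends to $2\pi\rho_k$ as $S\to\infty$. The integral on the right is bounded below by a positive constant. So for large $r$, independent of $j$, and for all sufficiently large $S$, there are no reducibles. This remains true as we scale the abstract perturbations to zero and then increase $r$. Hence the moduli space on $M_S$ computes $SW^+_{\mathcal E_{jk}}$.

Now let $S\to\infty$. Solutions break into a solution on the completed filling, trajectories on $\mathbb R\times Y$, and a solution on $\bar C$. By Proposition 5.2, all the critical points involved are irreducible. The gluing theorem behind the composition law [KM, §26] therefore applies with no reducible terms. By Lemma 6.1(1), only one spin-c structure on $M$ contributes. We obtain
$$\varphi_j(z\Psi_k)=SW^+_{\mathcal E_{jk}}(z)\qquad\text{for all }z\in\mathbb A .$$
Together with (6.2), this says that $\Phi(\Psi_k)=v_k$.

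By additivity of the index, the grading of $\Psi_k$ exceeds the degree in which $\varphi_0$ is supported by the expected dimension for $\mathcal E_{0k}$. That dimension is $2\tau_{k+1}+2g-2$, which is the grading of $v_k$. ∎

## 7. Proof of Theorem A

Non-torsion classes were treated in §3. Let $\Gamma$ be torsion, take $R=\mathbb Z$, and put $\mathsf n=\sum_{k\le m}\mathsf n(d_k)$. Let $\Phi^m$ be the composite of $\mathcal G_m\to ECH$ with $\Phi$.

By Proposition 6.2 and Lemma 2.2, the image of $\Phi^m$ contains $\mathbb M_m$, which has rank $\mathsf n$. The group $\mathcal G_m$ is finitely generated. By Proposition 4.1 and universal coefficients, $\dim(\mathcal G_m\otimes\mathbb F)\le\mathsf n$ for every field $\mathbb F$. Therefore $\mathcal G_m$ is free of rank $\mathsf n$, the map $\Phi^m$ is injective, and $\mathbb M_m$ has finite index in its image.

By definition, $\mathbb M_m$ is the kernel of a homomorphism
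$$\prod_j\mathbb A^\infty/\mathcal L_j\longrightarrow\prod_j\mathbb A^\infty/(\mathcal L_j+\mathcal L_{j+1})\times\prod_{j>m}\mathbb A^\infty/\mathcal L_j .$$
The target is torsion-free by Lemma 2.1. So the index is one, and $\Phi^m:\mathcal G_m\to\mathbb M_m$ is an isomorphism.

In particular $\mathcal G_m\to ECH$ is injective. The images exhaust $ECH$, so $\Phi$ is an isomorphism onto $\mathbb M$. It preserves relative gradings by Proposition 6.2, because the $\Psi_k$ generate. This proves part 1, and part 2 is Lemma 2.2.

If $\Gamma=0$, then $d_0=0$ and $\mathbb M_0\cong\mathbb Z$ lies in grading $0$. Taking $L$ smaller than every period shows that $[\emptyset]$ generates $\mathcal G_0$. This proves part 3.

All the groups involved are free. So the theorem for general $R$ follows from universal coefficients and Lemma 2.2. ∎

## 8. The ECH spectrum

**Proof of Theorem B.** Take $\Gamma=0$ and $R=\mathbb F$, so that $\mathcal A_m=mV/T$. By Theorem A, $c_k^{\mathbb F}=\mathcal A_m$ for the least $m$ with $v_0\in U^k\mathbb M_m$. It is infinite if there is no such $m$. It suffices to consider homogeneous solutions of $U^kx=v_0$.

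The module $\mathcal L_1/(\mathcal L_0\cap\mathcal L_1)\cong\mathbb M_0$ is nonzero, and $\mathcal L_1$ is spanned by $u_1$ in the degree of $u_1$. Hence
$$\mathcal L_0\cap\mathcal L_1\text{ vanishes in the degree of }u_1.\tag{8.1}$$

*Case 1: $d_i\ge2g-1$ for all $i\ge1$.* Then $\mathcal L_1\subset\mathcal L_2\subset\cdots$, and the union is $\mathbb A^\infty$ since $\tau_j\to\infty$. An element of $\mathbb M$ is determined by the pair $(x_0,x_1)$, and such a pair has a common lift to $\mathbb A^\infty$. So the diagonal map identifies
$$\mathbb M=\mathbb A^\infty/(\mathcal L_0\cap\mathcal L_1),\qquad\mathbb M_m=\mathcal L_{m+1}/(\mathcal L_0\cap\mathcal L_1),\qquad v_0=[u_1].$$
By (8.1), the only homogeneous solution of $U^kx=v_0$ is $U^{-k}u_1$. It lies in $\mathcal L_{m+1}$ exactly when
$$U^{\tau_{m+1}-\tau_1-k}\,e^{-m\theta/U}\in\mathbb A .$$
If $m=0$ in $\mathbb F$, the exponential equals $1$. Otherwise its lowest power of $U$ is $U^{-g}$, with coefficient $(-m)^gy_1y_1'\cdots y_gy_g'$. This gives the stated formula.

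*Case 2: there is a least $m\ge1$ with $d_m\le2g-2$.* We first show that $u_1=\dots=u_m$. Floors are superadditive, so for $0<i<m$,
$$2g-2\ge d_m\ge d_i+d_{m-i}\ge d_i+2g-1 .$$
Thus $2g-1\le d_i\le-1$. This forces $g=0$ and $d_i=-1$, and hence $u_{i+1}=u_i$.

Suppose $Ux=v_0$ with $x$ homogeneous. Lift $(x_0,x_1)$ to a homogeneous $y\in\mathbb A^\infty$. Then $Uy-u_1\in\mathcal L_0\cap\mathcal L_1$, so $y=U^{-1}u_1$ by (8.1). Hence $x_m=U^{-1}u_m$.

Since $Ux_{m+1}=0$, the compatibility of $x_m$ with $x_{m+1}$ gives
$$u_m\in U\mathcal L_m+\mathcal L_{m+1}.$$
Expand in the basis $u_mf$ of Lemma 2.1, and consider the coefficient for $f=1$, which has weight $2g$. On the right it is divisible by $U$, because $2g-1-d_m\ge1$. On the left it equals $1$. This contradiction shows that $v_0\notin U\mathbb M$. ∎

**Proof of Corollary C.** By superadditivity, $d_i\geq 2g-1$ for all $i\geq1$. Let $k_m=\sum_{i=1}^m(d_i+1-g)$. Every summand is at least $g\geq1$, so Theorem B gives
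$$c^{\mathbb F}_{k_m}=\bigl(m+\varepsilon(m)\bigr)V/T .$$
These numbers determine the characteristic of $\mathbb F$.

The ECH capacities of a Liouville domain are the spectrum of its boundary. The complement of a standard neighbourhood of a smooth cubic in $\mathbb{CP}^2$ is a Liouville domain. Its boundary is a prequantization bundle with $g=1$ and $e=-9$. Here $k_2=27$, so $c_{27}=18T$ over $\mathbb Z/2$, while $c_{27}=27T$ over $\mathbb Q$. ∎

**Example 8.1 (spherical space forms).** Let a finite group $G\subset U(2)$ act freely on the unit sphere $S^3$, with its standard form of period $\pi$. Suppose $G$ contains $h$ scalar matrices. Then $T=\pi/h$, $V=\pi^2/|G|$, and $-iN$ is the quotient of $\mathcal O(ih)$.

Since $H^1(\mathbb{CP}^1,\mathcal O(ih))=0$, the number $d_i+1$ is the dimension of the space of invariant polynomials of degree $ih$. By Theorem B, the spectrum $c_0,c_1,\dots$ of $S^3/G$ is $\pi/|G|$ times the list of degrees, with multiplicity, of a homogeneous vector space basis of $\mathbb C[z_1,z_2]^G$.

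**Example 8.2 (coefficients affect the unfiltered $U$-module).** Take the prequantization bundle with $g=3$ and $e=-2$, and take $\Gamma=1$. Then $(d_0,d_1,d_2)=(1,3,5)$ and $\mathcal L_2\subset\mathcal L_3\subset\cdots$. The diagonal map $\mathbb A^\infty\to\mathbb M$ is onto in high degrees, so its image is $\bigcap_kU^k\mathbb M$. Its kernel is $\mathcal L_0\cap\mathcal L_1\cap\mathcal L_2$.

In grading $0$, the module $\mathbb M$ has rank $1+16+1=18$, and $\mathbb A^\infty$ has rank $32$. The kernel there consists of the elements $u_1(\zeta+cU)$, with $\zeta\in\Lambda^2$, that satisfy
$$\operatorname{tr}\zeta+c=\operatorname{tr}\zeta-c=0 .$$
Here $\operatorname{tr}\zeta$ is the sum of the coefficients of the $y_iy_i'$. The kernel has dimension $15$ in characteristic $2$, and $14$ otherwise.

So the integral reduced group $ECH/\bigcap_kU^kECH$ has $2$-torsion, although $ECH$ itself is free. This is consistent with the fact that the symmetry of the Borromean knot complex, which enters the Heegaard Floer surgery computations, takes its simple form only mod $2$ [OS1, JM].
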